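\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[totalwidth=160mm,totalheight=247mm]{geometry}
\usepackage{enumitem}
\setlist{noitemsep}
\setlist[enumerate]{label=(\arabic*)}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\EOS}{\mathbf E_1^\star}
\newcommand{\sBr}{\sigma^{\mathsf{Br}}}
\newcommand{\sJP}{\sigma^{\mathsf{JP}}}
\newcommand{\transp}[1]{{}^{\mathrm t}\!#1}
\DeclareMathOperator{\rad}{rad}
\DeclareTextFontCommand{\tdef}{\itshape\bfseries}

\title{\textbf{An elementary approach to products of\\ Brun and Jacobi-Perron substitutions}}
\author{Claude}
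\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that finite products of Brun or Jacobi-Perron substitutions
have pure discrete spectrum, a theorem of Berth\'e, Bourdon, Jolivet and Siegel.
The proof rests on one linear inequality, which shows that the distance between two
overlapping faces, measured in the maximum norm, never increases under substitution.

The same argument gives the uniform generation of discrete planes by dual substitutions:
the existence of finite seeds, the occurrence of arbitrarily large disks, and the description
of the expansions for which the three faces at the origin are not a seed.
No computer verification is needed.
\end{abstract}
{\small\tableofcontents}

\section{Introduction}

A primitive substitution $\sigma$ generates a minimal and uniquely ergodic subshift $(X_\sigma,S)$.
The \emph{Pisot substitution conjecture} predicts that this system has pure discrete spectrum
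as soon as $\sigma$ is irreducible Pisot. A single substitution can be tested by an algorithm
(see~\cite{CANT}), but an infinite family calls for an argument common to all its members.
Natural families are obtained by composing the substitutions attached to a
multidimensional continued fraction algorithm.

For the algorithms of Brun and Jacobi-Perron, pure discrete spectrum is due to
Berth\'e, Bourdon, Jolivet and Siegel~\cite{BBJS}. Building on work of Ito and Ohtsuki~\cite{IO94},
they show that dual substitutions generate arbitrarily large disks in discrete planes.
Their proof uses coverings by lists of patterns, nested annuli, and graphs constructed by computer.
A second proof follows from a theorem of Barge~\cite{Barge} on Pisot substitutions which are injective on initial letters
and constant on final letters. That theorem holds over any alphabet. Its proof goes through the maximal equicontinuous
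factor of the tiling space and the construction of a quotient substitution,
and it does not address non-periodic sequences of substitutions.
The aim of this paper is to obtain both the spectral theorem and the generation theorems
by a direct computation on vectors of $\bbZ^3$.

\paragraph{Arithmetic methods}
Up to renaming letters, both families are made of substitutions
\[
p\mapsto p,\qquad m\mapsto mp^b,\qquad l\mapsto lp^a\qquad(0\leq a\leq b,\ b\geq1).
\]
We regard a face as an interval labelled by an integer vector. Such a substitution cuts the interval
into pieces and changes only one entry of the vector. We prove that two overlapping pieces are never further apart
than the faces they come from (Proposition~\ref{prop:lip}), and that they get strictly closer at a suitably chosen point
(Proposition~\ref{prop:reduce}). The distance is an integer, so it can be brought down to zero.
Pure discrete spectrum then follows from the standard super coincidence criterion.

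The use of the maximum norm comes from Avila and Delecroix~\cite{AD}, who observed that the Brun matrices do not expand it
on a suitable plane; estimates of this kind for the Jacobi-Perron algorithm go back to Paley and Ursell~\cite{PU}.
Our point is that non-expansion survives discretization with no error term.
The passage from faces to intervals is classical~\cite{AI01,IR06,BK06}.
The recursion studied in Lemma~\ref{lemm:descent} is a non-stationary relative of shift radix systems~\cite{SRS},
and the properties of first and last letters that we use are those singled out in~\cite{Barge}.

\paragraph{Main results}
Let $U$ be the pattern made of the three faces at the origin.
\begin{itemize}
\item \textbf{Theorem~\ref{theo:pds}} states pure discrete spectrum for all products of Brun substitutions containing $\sBr_3$,
and for all products of Jacobi-Perron substitutions.
\item \textbf{Theorem~\ref{theo:disks}} states that the images of $U$ contain translates of arbitrarily large disks,
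and \textbf{Theorem~\ref{theo:seeds}} that the faces meeting $U$ form a seed.
Both are uniform in the sequence of substitutions.
\item \textbf{Theorem~\ref{theo:bad}} describes the expansions for which $U$ is not a seed.
\end{itemize}
These recover Theorems~5.1--5.4 of~\cite{BBJS} and the spectral statement of Corollary~5.7 there.
The first three do not need the admissibility condition ``$a_k=b_k$ implies $a_{k+1}\neq0$'' assumed in~\cite{BBJS}.
The connectedness of the Rauzy fractals, which is proved in~\cite{BBJS} by a separate argument, is not discussed here.

\paragraph{Organization of the paper}
Section~\ref{sect:prelim} puts the two families in a common form.
Section~\ref{sect:gen} contains the main argument, which does not distinguish between them.
The verifications specific to each family are in Section~\ref{sect:tech}, and the theorems are in Section~\ref{sect:main}.
Sections~\ref{subsec:seed} and~\ref{subsec:generation} are not needed for pure discrete spectrum.

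\section{Preliminaries}
\label{sect:prelim}

\subsection{Discrete planes and substitutions}

We work over the alphabet $\{1,2,3\}$. The abelianization of a word $w$ is written $\mathbf P(w)$,
and the incidence matrix $M$ of a substitution $\sigma$ has columns $\mathbf P(\sigma(j))$.
The substitution is \tdef{unimodular} if $\det M=\pm1$, and \tdef{irreducible Pisot} if the characteristic
polynomial of $M$ is the minimal polynomial of a Pisot number.
Throughout, $\|\cdot\|$ is the maximum norm and $(e_1,e_2,e_3)$ is the canonical basis.

The \tdef{face} $[y,i]$ with \tdef{vector} $y\in\bbZ^3$ and \tdef{type} $i$ is the unit square
$y+\sum_{j\neq i}[0,1]e_j$. Its \tdef{norm} is $\|y\|$, and its \tdef{distance} to $[z,j]$ is $\|y-z\|$.
A \tdef{pattern} is a finite set of faces, and $U=\{[0,1],[0,2],[0,3]\}$.

Fix \tdef{weights} $v\in\bbR^3_{>0}$. The \tdef{height} of $y$ is $h(y)=\langle y,v\rangle$,
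and $v$ is \tdef{totally irrational} if $h$ is injective on $\bbZ^3$.
We attach to $[y,i]$ the interval $(h(y)-v_i,\,h(y)]$, and we say that the face \tdef{covers} the points of this interval.
The \tdef{discrete plane} $\Gamma_v$ is the set of faces covering $0$.
For $U\subseteq P\subseteq\Gamma_v$, the \tdef{radius} $\rad(P)$ is the least number of faces in an edge-connected path
from $U$ to the boundary of $P$. Faces sharing an edge are at distance at most $1$,
so $\rad(P)\geq R$ whenever $P$ contains the set $B_R(v)$ of faces of $\Gamma_v$ of norm at most $R$.

Let $\sigma$ be unimodular and let $v=\transp{M}v'$ with $v'$ positive.
The \tdef{pieces} of $[y,j]$ are the faces
\[
[My-\mathbf P(w),\,i]\qquad\text{such that $iw$ is a suffix of $\sigma(j)$.}
\]
We measure pieces with the weights $v'$. Since $\langle My,v'\rangle=\langle y,v\rangle$,
their intervals partition the interval of $[y,j]$, in the order of the letters of $\sigma(j)$.
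If a piece with vector $x$ is followed by a piece of type $i$, the latter is $[x+e_i,i]$.
When several substitutions are applied in succession, pieces of pieces are again called pieces.

The \tdef{dual substitution} $\EOS(\sigma)$ of~\cite{AI01} sends a face to the set of faces of which it is a piece.
The following facts are immediate from this definition:
$\EOS(\sigma)\EOS(\sigma')=\EOS(\sigma'\circ\sigma)$; the image of a translate of $P$ is a translate of the image of $P$;
$U\subseteq\EOS(\sigma)(U)$; and for $P\subseteq\Gamma_{v'}$,
\begin{equation}\label{eq:dual}
\EOS(\sigma)(P)=\{f\in\Gamma_v:\text{the piece of $f$ covering $0$ belongs to }P\}.
\end{equation}

\subsection{Steps and chains}

\begin{defi}
Let $p,m,l$ be the three letters in some order. A \tdef{step} with \tdef{pivot} $p$, or $p$-step, is a substitution
\[
p\mapsto p,\qquad m\mapsto mp^b,\qquad l\mapsto lp^a\qquad(0\leq a\leq b,\ b\geq1),
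\]
together with positive weights $v$ (before the step) and $v'$ (after the step) such that $v=\transp{M}v'$ and
\begin{equation}\label{eq:cone}
v'_l<v'_p,\qquad v'_m<v'_p+v'_l.
\end{equation}
Thus $v'_p=v_p$, $v'_m=v_m-bv_p$ and $v'_l=v_l-av_p$. The step is \tdef{exact} if $v'_m<v'_p$.

A \tdef{chain} is a sequence of steps in which each step starts from the weights left by the previous one,
and has the previous pivot as its letter $m$.
A \tdef{turn} consists of three consecutive steps with distinct pivots.
``After $N$ turns'' means at any time by which $N$ disjoint turns have been completed.
\end{defi}

We write $s$ for the sum of the three current weights.

\begin{lemm}\label{lemm:basic}
The following holds along every chain.
\begin{enumerate}
\item The weights of the successive pivots decrease. Each step satisfies $s'<4v_p$ and $s'<\frac45s$.
\item After one turn, the last piece of any face has the latest pivot as its type.
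After two turns, any face has pieces of all three types.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) We have $v_p<v_m$ and $s\geq s'+v_p$, while $s'<4v_p$ follows from~\eqref{eq:cone}.

(2) At each step, the last piece either keeps its type or takes the pivot as its type.
So its type is the pivot at some step of the first turn, and then at all later steps because $b\geq1$.
All three types therefore appear during the second turn.
A type never disappears, since the image of each letter begins with that letter.
\end{proof}

\subsection{Brun and Jacobi-Perron substitutions}
\label{subsec:families}

The substitutions, with $0\leq a\leq b$ and $b\geq1$, and their actions on weights are as follows.
\[
\begin{array}{l|lll|l}
 & 1 & 2 & 3 & \transp{M}v\\ \hline
\sBr_1 & 1 & 2 & 32 & (v_1,\ v_2,\ v_2+v_3)\\
\sBr_2 & 1 & 3 & 23 & (v_1,\ v_3,\ v_2+v_3)\\
\sBr_3 & 2 & 3 & 13 & (v_2,\ v_3,\ v_1+v_3)\\
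\sJP_{a,b} & 3 & 13^a & 23^b & (v_3,\ v_1+av_3,\ v_2+bv_3)
\end{array}
\]
The last column shows that each family preserves a \tdef{cone} of positive vectors:
the cone $v_1<v_2<v_3$ for Brun, and the cone $v_1<v_3$, $v_2<v_1+v_3$ for Jacobi-Perron.

A \tdef{sequence} is a list $\sigma_1,\dots,\sigma_n$ of substitutions from one family, applied in this order.
We put $\Sigma_k=\EOS(\sigma_k)$.
The \tdef{size} of the sequence is the number of occurrences of $\sBr_3$ for Brun, and $n$ for Jacobi-Perron.
Any vector $v^{(n)}$ in the cone determines weights $v^{(k-1)}=\transp{M}_{\sigma_k}v^{(k)}$, all in the cone.
To obtain a chain, give the first letter of each image $\sigma_k(i)$ the name that $i$ had.
This only permutes coordinates, so it affects neither $U$ nor the norm.
\begin{itemize}
\item The substitution $\sJP_{a,b}$ becomes a step with $(p,m,l)=(1,3,2)$.
After the step these letters occupy positions $(3,2,1)$, so~\eqref{eq:cone} is the definition of the cone.
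The pivots run cyclically through the alphabet.
\item We cut a Brun sequence into \tdef{blocks} with indices $1^{b-1}2$ or $1^{b-1}3$.
These blocks send $1,2,3$ to $1,3,23^b$ and to $2,3,13^b$ respectively.
Each becomes a step with $(p,m,l)=(2,3,1)$ and $a=0$. The pivot moves to position $3$, so the step is exact.
The next pivot is $m$ if the block ends with $2$, and $l$ if it ends with $3$.
A final run of $1$s may be left over.
\end{itemize}
In both cases, a sequence of size $N$ gives a chain with at least $(N-2)/3$ disjoint turns.

\subsection{Substitutive dynamics}

The system $(X_\sigma,S)$ has \tdef{pure discrete spectrum} if its eigenfunctions span a dense subspace of $L^2$.
We use the \emph{super coincidence criterion} in the following form.
(In the references, $[y,i]$ is represented by the segment from $y-e_i$ to $y$.)

\begin{prop}[\cite{IR06,BK06}, see also~\cite{CANT}]\label{prop:criterion}
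Let $\sigma$ be a unimodular irreducible Pisot substitution on three letters, and take as weights a positive eigenvector of $\transp{M}$.
Suppose that any two faces whose intervals intersect have a common piece under some power of $\sigma$.
Then $(X_\sigma,S)$ has pure discrete spectrum. More precisely, it is measurably conjugate to a translation of
the two-dimensional torus, for which the Rauzy fractal is a fundamental domain and its subtiles give a natural coding.
\end{prop}

\section{Bringing faces together with substitutions}
\label{sect:gen}

In this section we work along an arbitrary chain. Except in Lemma~\ref{lemm:ineq}, its weights are assumed to be totally irrational.

\subsection{Distances do not increase}

\begin{lemm}\label{lemm:ineq}
Consider a step and real numbers $\alpha,\beta\leq K$.
If $\alpha v'_m+\beta v'_l$ is positive and at least $Kv'_p$, then $\alpha>0$ and $\alpha+\beta>0$.
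Hence $b\alpha+a\beta=(b-a)\alpha+a(\alpha+\beta)$ is positive, and it is at least $b$ if $\alpha,\beta$ are integers.
\end{lemm}

\begin{proof}
If $\alpha\leq0$, then $\beta>0$ and $\alpha v'_m+\beta v'_l\leq\beta v'_l<Kv'_p$.
If $\alpha>0\geq\alpha+\beta$, then $\alpha v'_m+\beta v'_l\leq\alpha(v'_m-v'_l)<Kv'_p$.
\end{proof}

Under one step, a piece $[y',i']$ of $[y,i]$ satisfies
\begin{equation}\label{eq:piece}
y'_m=y_m,\qquad y'_l=y_l,\qquad y'_p=y_p+by_m+ay_l-k,
\end{equation}
where the \tdef{digit} $k\in\{0,\dots,b\}$ is the number of pieces to its right.
If $i'=m$, then $k=b$. If $k=b$, then $i'\neq p$ and the next piece is $[y'+e_p,p]$.

\begin{prop}\label{prop:lip}
If two faces at distance at most $R$ cover a point $t$, then their pieces covering $t$ are at distance at most $R$.
\end{prop}

\begin{proof}
It suffices to treat one step. Let $y,z$ be the vectors of the faces, and let $[y',i']$, $[z',j']$ be the pieces,
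with digits $k,\bar k$. Put $u=y-z$ and $u'=y'-z'$. We claim that, for every integer $K\geq0$,
\begin{equation}\label{eq:key}
u_m,u_l\leq K\ \text{ and }\ u'_p<-K\quad\Longrightarrow\quad u'_p\geq u_p+b-k.
\end{equation}
Let $\varepsilon=1$ if $j'=m$, and $\varepsilon=0$ otherwise, so that $\bar k\geq\varepsilon b$.
From $h(y')\geq t>h(z')-v'_{j'}$ we get $u_mv'_m+u_lv'_l+v'_{j'}>(K+1)v'_p$.
Since $v'_{j'}\leq v'_p$ when $j'\neq m$, this gives
\[
(u_m+\varepsilon)v'_m+u_lv'_l>(K+\varepsilon)v'_p.
\]
By Lemma~\ref{lemm:ineq}, $b(u_m+\varepsilon)+au_l\geq b$.
Hence $u'_p=u_p+bu_m+au_l+\bar k-k\geq u_p+b-k$, as claimed.

Taking $K=R$ in~\eqref{eq:key} shows that $u'_p<-R$ is impossible. Exchanging the faces shows that $u'_p>R$ is impossible.
The other two entries do not change.
\end{proof}

\subsection{Descent at the origin}

Let $R\geq1$. Take a face of norm at most $R$ covering $0$, and follow the vector $y$ of its successive pieces covering $0$.
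Comparing with a face of $U$ in Proposition~\ref{prop:lip}, we see that $\|y\|\leq R$ at all times.
We call a step \tdef{exceptional} if it results in $y'_p=-R$.

\begin{lemm}\label{lemm:descent}\leavevmode
\begin{enumerate}
\item At an exceptional step,
\[
y'=y,\qquad k=b,\qquad y_m\geq1,\qquad y_m+y_l\geq1,\qquad by_m+ay_l=b.
\]
If moreover the step is exact or $y_l=R$, then $(y_p,y_m,y_l)=(-R,1,R)$ and $a=0$.
\item An entry $-R$ is never created. If one is present at the end of a turn, then this turn contains an exceptional step.
\item If $y$ has no entry $-R$, then $\|y\|<R$ after one more turn.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Since $h(y')\geq0$, we have $y_mv'_m+y_lv'_l\geq Rv'_p$.
Lemma~\ref{lemm:ineq} gives $y_m\geq1$, $y_m+y_l\geq1$ and $by_m+ay_l\geq b$.
By~\eqref{eq:piece}, $-R=y'_p\geq y_p+b-k\geq-R$, so equality holds throughout.
If $y_l\geq1$, then $by_m+ay_l=b$ forces $y_m=1$ and $a=0$.
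If the step is exact, the inequality $y_mv'_m+y_lv'_l\geq Rv'_p$ gives first $y_l\geq1$, and then $y_l=R$ because $y_m=1$.

(2) This follows from (1), as every letter is a pivot during a turn.

(3) Apply~\eqref{eq:key} with a face of $U$ as the first face, so that $u=-y$ and $k=0$, and with $K=R-1$.
If $y'_p=R$, we get $-R\geq u_p+b>-R$, which is absurd. So each step leaves $|y'_p|<R$.
\end{proof}

\begin{lemm}\label{lemm:gap}
Let $u\in\bbZ^3$ satisfy $\|u\|\leq R$, and suppose that its initial height $\delta$ is positive.
Then $\delta>s/4$ after $2R$ turns.
\end{lemm}

\begin{proof}
Otherwise, by Lemma~\ref{lemm:basic}, $\delta$ is smaller than the weight of every pivot used so far.
The face $[u,m]$, where $m$ refers to the first step, then covers $0$.
Each step lowers the height of its piece covering $0$ by $kv_p$, so all digits are zero and no step is exceptional.
By Lemma~\ref{lemm:descent}, the norm drops every two turns. It reaches $0$ while the height remains $\delta$, a contradiction.
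\end{proof}

\subsection{Decreasing the distance}

At a given point, exceptional steps may occur forever. We now show that this cannot happen at every point of an interval.

\begin{prop}\label{prop:reduce}
Let $f,g$ be faces at distance at most $R$, with $R\geq1$, both covering an interval $I$ of length greater than $s/4$.
After nine turns, there is $t\in I$ such that the pieces of $f$ and $g$ covering $t$ are at distance less than $R$.
\end{prop}

\begin{proof}
A \tdef{cut} of $f$ or of $g$ is the vector $x$ of one of its current pieces, with $h(x)\in I$.
The \tdef{view} from $x$ is the vector $y$ such that the piece of the other face covering $h(x)$ has vector $x+y$.
A step sends the cut $x$ to the cut $Mx$, and does not change the type of the piece that follows it.
After translating $x$ to the origin, Lemma~\ref{lemm:descent} applies to the view.
By part (3) of that lemma, it suffices to find within eight turns a view with no entry $-R$.

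Suppose, then, that \emph{every view has an entry $-R$} during eight turns. It follows that
\begin{equation}\label{eq:far}
\|x-x'\|\geq R\quad\text{for every cut $x$ of $f$ and every cut $x'$ of $g$.}
\end{equation}
Indeed, if for instance $h(x)\leq h(x')$, the view from $x'$ is at least $x-x'$ in each entry.

\smallskip\noindent\emph{Choice of a letter.}
Let $A,B,C$ be the successive pivots of the eighth turn. The triples $(p,m,l)$ of its steps are
\[
(A,C,B)\text{ or }(A,B,C),\qquad\text{then }(B,A,C),\qquad\text{then }(C,B,A).
\]
A first step $(A,B,C)$ is exact, since the second step subtracts $v_B$ from $v_A$.
If the second step is not exact, it leaves $v_B\leq v_A$; the third step is then exact, because $v_B-bv_C\leq v_A-av_C<v_C$.
Put $c=C$ if the second step is exact, and $c=A$ otherwise. Then, within this turn,
\begin{itemize}
\item every step with $l=c$ is exact;
\item every step with $m=c$ is followed by a step with pivot $l$.
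\end{itemize}

\noindent\emph{Choice of a cut.}
After five turns we have $|I|>5s$, since $(5/4)^{15}>20$. Consider the piece of $f$ covering $\inf I+s$ at that time.
Two turns later it has a piece of type $c$, by Lemma~\ref{lemm:basic}.
So $f$ has a cut followed by a piece of type $c$. We translate this cut to the origin, and then $[0,3s]\subseteq I$.
All the cuts used below have heights in $[0,3s]$.

By Lemma~\ref{lemm:descent}, some step $(p,m,l)$ of the eighth turn is exceptional for the view $y$ from $0$.
Just after this step, $f$ has the piece $[e_c,c]$, and the piece of $g$ with vector $y$ is followed by $[y+e_p,p]$.
We have $h(y)>0$ by total irrationality. We write vectors in the order $(p,m,l)$ and distinguish three cases.

\smallskip\noindent\emph{Case $c=p$.}
The pieces covering a small $t>0$ have vectors $e_p$ and $y$.
They are at distance $R+1$, contradicting Proposition~\ref{prop:lip}.

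\smallskip\noindent\emph{Case $c=l$.}
The step is exact, so $y=(-R,1,R)$ and
\[
h(y)=v'_m-R(v'_p-v'_l)<v'_l<h(y)+v'_p.
\]
The view from $e_l$ is therefore $y+e_p-e_l=(1-R,1,R-1)$. It has no entry $-R$, a contradiction.

\smallskip\noindent\emph{Case $c=m$.}
The cuts $y+e_p$ and $e_m$ differ by $(1-R,\,y_m-1,\,y_l)$, where $1\leq y_m\leq R$ and $y_l\geq1-y_m>-R$.
By~\eqref{eq:far} we have $y_l=R$, so $y=(-R,1,R)$. In particular $y$ has no zero entry.

Now $0<h(y)<v'_m$, so the view from the cut $y$ of $g$ is $e_m-y=(R,0,-R)$.
The next step has pivot $l$, so it must be exceptional for this view, which would otherwise lose its only entry $-R$.
But the cut $y$ is followed by a piece of type $p$, and $p$ plays the role of $m$ in that step.
The previous paragraph, with $f$ and $g$ exchanged, shows that $(R,0,-R)$ has no zero entry. This is absurd.
\end{proof}

\begin{prop}\label{prop:merge}
For every $R$ there is $N$, independent of the chain, with the following property.
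If some faces cover a common point and are at pairwise distances at most $R$,
then after $N$ turns one can choose a piece of each so that all these pieces have the same vector.
\end{prop}

\begin{proof}
The intersection $I$ of the intervals of these faces has length $h(y-z+e_j)>0$ for two of them, $[y,i]$ and $[z,j]$, possibly equal.
By Lemma~\ref{lemm:gap}, $|I|>s/4$ after $2R+2$ turns.
The proof of Proposition~\ref{prop:reduce} uses this inequality only at the start of its nine turns,
so we may start them at this time.
If two of the faces are at positive distance, we thus find $t\in I$ at which their pieces are strictly closer.
Replace every face by its piece covering $t$. No distance increases, by Proposition~\ref{prop:lip},
so the sum of the pairwise distances has decreased within $2R+11$ turns.
There are at most $3(R+1)^3$ faces, so this sum is bounded in terms of $R$. We repeat until it is zero.
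\end{proof}

\section{Technical proofs}
\label{sect:tech}

\subsection{The Pisot property}

The next statement is essentially known~\cite{AD,DFP04}.
We include the argument of~\cite{AD}, which Lemma~\ref{lemm:ineq} extends to all our products.

\begin{prop}\label{prop:pisot}
Let $\sigma=\sigma_n\circ\dots\circ\sigma_1$, for a sequence of size at least $1$.
Then $\sigma$ is irreducible Pisot, and the positive eigenvector $v$ of $\transp{M}$ is totally irrational and lies in the cone.
\end{prop}

\begin{proof}
By Lemma~\ref{lemm:basic}(2), $\sigma$ is primitive. So $v$ exists and lies in the closure of the invariant cone.
The table of Section~\ref{subsec:families} shows that $\transp{M}^2$ sends the positive vectors of this closure into the cone itself.
Thus $v$ lies in the cone, and repeating the sequence periodically gives an infinite chain with initial weights $v$.

Let $x\in\bbR^3$ satisfy $h(x)=0$ and $\|x\|\leq1$. The matrix of a step replaces $x_p$ by $x'_p=x_p+bx_m+ax_l$ and preserves the height.
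If $x'_p\leq-1$, then $x_mv'_m+x_lv'_l\geq v'_p$, and Lemma~\ref{lemm:ineq} gives $x'_p>x_p\geq-1$, which is absurd.
By symmetry $|x'_p|<1$, so the norm is less than $1$ after one turn.

A cyclic permutation of the factors does not change the spectrum of $M$, so in studying it we may assume that no run of $1$s is left over.
Then a power of $M$ strictly contracts the plane $v^\perp$.
The two non-dominant eigenvalues are thus nonzero and of modulus less than $1$, which makes the characteristic polynomial irreducible.
Finally, an integer vector $x\in v^\perp$ satisfies $M^kx\to0$, so $x=0$.
\end{proof}

\subsection{Descent to a seed}
\label{subsec:seed}

\begin{prop}\label{prop:seed}
For every $R$ there is $N$ with the following property.
For every sequence of size at least $N$ with totally irrational weights in the cone, and for every $f\in B_R(v^{(0)})$,
the final piece of $f$ covering $0$ has norm at most $1$ and meets $U$ as a subset of $\bbR^3$.
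\end{prop}

\begin{proof}
Let $R\geq2$. We first show that an entry $-R$ lasts for a number of turns bounded in terms of $R$.
By Lemma~\ref{lemm:descent}(3) and induction, the norm is then at most $1$ after boundedly many turns.

\smallskip\noindent\emph{Jacobi-Perron.}
Name the letters so that the pivots are $p,l,m,p,l,m,\dots$, and suppose that the vector is $(-R,\mu_j,\lambda_j)$,
in the order $(p,m,l)$, after the $j$th $p$-step, for $1\leq j\leq4R+3$.
The following $l$-step gives $\lambda_{j+1}=\lambda_j-bR+a\mu_j-k\leq\lambda_j$, with equality only if $\mu_j=R$.
There are at most $2R$ strict decreases, so $\lambda_j=\lambda_{j+1}=\lambda_{j+2}$ for some $j$, and then $\mu_j=\mu_{j+1}=R$.
The $m$-step in between, with its own $a,b,k$, gives $0=b\lambda_j-aR-k$, so $\lambda_j\geq0$.
Since $\mu_j=R\geq2$, this contradicts the equality $by_m+ay_l=b$ at the $j$th $p$-step.

\smallskip\noindent\emph{Brun.}
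We show that no step after the first two is exceptional.
Such a step starts from $y=(-R,1,R)$ and has digit $b\geq1$, so $v_m+Rv_l-Rv_p\geq v_p$.
As $v_l<v_p$, this gives $v_m+v_l\geq2v_p$.
The preceding step has pivot $m$ and starts from some vector $(-R,\mu,R)$.
The pivot before that is not $p$, or else~\eqref{eq:piece} would give $1\leq\mu-R$.
So it is $l$, and its weight $w$ satisfies $w\geq v_m+v_l\geq2v_p$.
Just after this $l$-step, $w$ is the largest weight, so
\[
w>h(-R,\mu,R)=\mu v_m+R(w-v_p)\geq\mu v_m+w.
\]
Hence $\mu<0$. Both non-pivot entries are thus negative during the $l$-step, and by~\eqref{eq:piece} this step cannot produce the entry $R$.

\smallskip\noindent\emph{Faces of norm at most $1$.}
Now take $R=1$. Suppose that a step produces a piece $[y',i]$ with $y'_i=-1$.
Then $i$ is not the pivot, since an exceptional step has digit $b$. So the previous face already had type $i$ and $i$th entry $-1$.
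This cannot hold throughout a turn. After one more turn, the piece $[y,i]$ therefore satisfies $\|y\|\leq1$ and $y_i\geq0$.

A leftover run of $1$s preserves these two conditions.
Indeed, it has the form of a step with $a=0$ and $v'_l<v'_p$.
When $a=0$, the conclusion $b\alpha+a\beta\geq b$ of Lemma~\ref{lemm:ineq} needs only $v'_l<v'_p$,
and this conclusion is all we used to prove Proposition~\ref{prop:lip} and the equality $k=b$.

Finally, such a face contains the point obtained from $y$ by replacing each $-1$ by $0$.
This point lies in $\{0,1\}^3$, and it is not $(1,1,1)$ because the face covers $0$. So it is a vertex of $U$.
\end{proof}

\section{Main results}
\label{sect:main}

\subsection{Discrete plane generation}
\label{subsec:generation}

\paragraph{Finite seeds}
Each of the two Brun seeds and four Jacobi-Perron seeds of~\cite{BBJS} consists of $U$ and an annulus surrounding it in a discrete plane.
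The following theorem applies to all of them.

\begin{theo}\label{theo:seeds}
For every $R$ there is $N$ with the following property.
Let $\sigma_1,\dots,\sigma_n$ be a Brun or Jacobi-Perron sequence of size at least $N$, let $v$ be a totally irrational vector in the cone,
and let $V\subseteq\Gamma_v$ be a pattern containing all the faces of $\Gamma_v$ that meet $U$.
Then $\rad(\Sigma_1\cdots\Sigma_n(V))\geq R$.
\end{theo}

\begin{proof}
Take $v^{(n)}=v$. By Proposition~\ref{prop:seed} and~\eqref{eq:dual}, $\Sigma_1\cdots\Sigma_n(V)$ contains $B_R(v^{(0)})$.
\end{proof}

\paragraph{Translates of large disks}

\begin{theo}\label{theo:disks}
For every $R$ there is $N$ such that, for every Brun or Jacobi-Perron sequence of size at least $N$,
the pattern $\Sigma_1\cdots\Sigma_n(U)$ contains a translate of a pattern of radius at least $R$.
\end{theo}

\begin{proof}
Choose a totally irrational $v^{(n)}$ in the cone, and apply Proposition~\ref{prop:merge} to the faces of $B_R(v^{(0)})$,
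whose pairwise distances are at most $2R$.
We obtain $k\leq n$ and $x\in\bbZ^3$ with $B_R(v^{(0)})\subseteq\Sigma_1\cdots\Sigma_k(x+U)$.
The latter pattern is a translate of $\Sigma_1\cdots\Sigma_k(U)$, which is contained in $\Sigma_1\cdots\Sigma_n(U)$.
\end{proof}

\paragraph{When $U$ is not a seed}
The \tdef{expansion} of a totally irrational vector $v=v^{(0)}$ is the infinite sequence for which all the $v^{(n)}$
are positive and satisfy $v_1<v_2<v_3$ (Brun), or $v_1,v_2<v_3$ (Jacobi-Perron). All its steps are exact.
These expansions are the admissible sequences of~\cite{BBJS}: the sequences $(i_n)$ with infinitely many $3$s~\cite{Bru58},
and the sequences $(a_n,b_n)$ in which $a_n=b_n$ implies $a_{n+1}\neq0$~\cite{Per07}.
In the Brun case, the condition below is expressed in~\cite{BBJS} by an automaton.

\begin{theo}\label{theo:bad}
Along the expansion of a totally irrational vector $v$, the patterns $\Sigma_1\cdots\Sigma_n(U)$ increase and lie in $\Gamma_v$.
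Their union differs from $\Gamma_v$ if and only if:
\begin{enumerate}
\item \textup{(Brun)} some tail of $(i_n)$ is a concatenation of words from the languages
\[
3\,(1^*2)^{2j-1}\,1^*3\,1^*\{2,3\},\qquad j\geq1;
\]
\item \textup{(Jacobi-Perron)} there is $n$ such that $a_{n+3j}=0$, $a_{n+3j+1}=b_{n+3j+1}$
and $0<a_{n+3j+2}<b_{n+3j+2}$ for all $j\geq0$.
\end{enumerate}
\end{theo}

\begin{proof}
The first assertion follows from $U\subseteq\Sigma_n(U)$ and~\eqref{eq:dual}.
Every face of $\Gamma_{v^{(n)}}$ is a piece of a face of $\Gamma_v$.
So the union is proper if and only if, starting at some time, the pieces covering $0$ of some face never have vector $0$.
By Proposition~\ref{prop:seed} and Lemma~\ref{lemm:descent}, this means that for some letter $p$ the vector is eventually
$y^*=(1,1,1)-2e_p$ before and after each $p$-step.
Note that in an exact step, the new entry is the unique integer making the height non-negative and smaller than the weight of the pivot.

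(1) Just after a $p$-step, name the other letters so that $v_p>v_q>v_r$.
The vector $y^*$ is possible at this time if and only if $v_q+v_r>v_p$, that is, if and only if the next index is $3$.
The pivots then start with $q,r$ and alternate between $q$ and $r$ until the next $p$-step.
In terms of the weights after each step, a $q$-step sets $y_q=\lceil(v_p-v_r)/v_q\rceil$,
which is $0$ if the next pivot is $r$ and $1$ if it is $p$. An $r$-step sets $y_r=\lceil v_p/v_r\rceil=1$.
So the next $p$-step starts from $y^*$ if and only if the pivots read $q(rq)^jp$ with $j\geq1$.
By Section~\ref{subsec:families}, the corresponding blocks form a word of the stated language.

(2) The pivots are $p,l,m,p,l,m,\dots$, so the vector must equal $y^*$ at all large times.
This requires $a=0$ at $p$-steps by Lemma~\ref{lemm:descent}, and $a=b$ at $l$-steps since~\eqref{eq:piece} gives $0=-b+a-k$ there.
Admissibility then forces $0<a<b$ at $m$-steps.
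Conversely, these three conditions give $v_p-v_m<v_l$ before each $l$-step, $v_m<v_p$ before each $m$-step, and $v_l<v_p$ before each $p$-step.
In each case $h(y^*)=v_m+v_l-v_p$ lies strictly between $0$ and the largest weight, so $y^*$ persists.
\end{proof}

\subsection{Dynamical properties of products of substitutions}

\begin{theo}\label{theo:pds}
Let $\sigma$ be a finite product of Brun substitutions in which $\sBr_3$ occurs,
or a non-empty finite product of substitutions $\sJP_{a,b}$ with $0\leq a\leq b$ and $b\geq1$.
Then $(X_\sigma,S)$ has pure discrete spectrum. It is a natural coding of a translation of the two-dimensional torus,
with the Rauzy fractal as fundamental domain and its subtiles as partition.
\end{theo}

\begin{proof}
By Proposition~\ref{prop:pisot}, $\sigma$ is unimodular irreducible Pisot, and its iteration is an infinite chain with totally irrational weights.
This chain has infinitely many disjoint turns.
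By Proposition~\ref{prop:merge}, two faces whose intervals intersect eventually have pieces with the same vector.
One turn later, the last pieces of these two pieces also have the same type, by Lemma~\ref{lemm:basic}, so they are equal.
Further subdivision keeps a common piece, so the two faces have a common piece under a power of $\sigma$.
Proposition~\ref{prop:criterion} concludes the proof.
\end{proof}

\end{document}
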